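\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{unmremark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\tH}{\widetilde H}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Frobenius angles with sharp and rough test functions]{Central limit theorems for Frobenius angles\\ with sharp and rough test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
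We prove an unconditional central limit theorem for the number of primes $p\le x$ whose Frobenius angle lies in a given interval, as the elliptic curve varies in a large box. The theorem holds for all test functions of bounded variation, and for all test functions in a Sobolev space of exponent $s>1/2$. Neither this exponent nor the growth condition for the convergence of all moments can be relaxed. We also show that the normalized Sato--Tate discrepancy has the Kolmogorov distribution in the limit. The main new estimate is that the error terms in Birch's vertical Sato--Tate law, summed over $p\le x$, are $O(\sqrt x/\log x)$, uniformly in the interval. This order of magnitude is best possible.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Frobenius angles of a non-CM elliptic curve over $\mathbb Q$ follow the Sato--Tate law. Akiyama and Tanigawa \cite{AT} conjectured that the number of primes $p\le x$ with angle in a given interval differs from its expected value by $O(x^{1/2+\eps})$. This is out of reach for a single curve, and the question has been studied on average over Weierstrass equations in a box \cite{BZ}, \cite{BS}. Baier and Prabhu \cite{BP} deduced a Gaussian law for the error from a hypothesis on traces of Hecke operators. For smooth test functions, Baier, Prabhu and Sinha \cite{BPS} obtained such a law from the Riemann hypothesis for cusp forms of level one. Pai, Sinha and Thakkar \cite[Theorem 1]{PST} recently removed that assumption, for test functions whose Fourier coefficients are $O(m^{-\kappa})$ with $\kappa>2$. They explain in \cite[Section 7]{PST} why their method does not reach intervals. In this article, we prove the Gaussian law for intervals and for all $\kappa>1$, with no hypothesis.

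Let $E(a,b)$ be the curve $Y^2=X^3+aX+b$. For $A,B\ge1$, put
\[
\cF_{A,B}:=\{E(a,b):\ a,b\in\Z,\ |a|\le A,\ |b|\le B,\ 4a^3+27b^2\ne0\},
\]
and let $\langle\cdot\rangle$ denote the average over these pairs $(a,b)$. For every prime $p$, define $\theta_E(p)\in(0,1)$ by writing the number of projective points modulo $p$ as $p+1-2\sqrt p\cos\pi\theta_E(p)$. The Sato--Tate measure on $[0,1]$ is $d\ST=2\sin^2(\pi\theta)\,d\theta$, and we write $\ST(h)=\int h\,d\ST$. The growth condition on $A=A(x)$ and $B=B(x)$ in \cite{BP} and \cite{PST} is
\begin{equation}\label{growth}
\frac{\log\min(A,B)}{\log x}\to\infty\quad\text{as }x\to\infty.
\end{equation}
We use two spaces of real functions on $[0,1]$. The space $\BV$ is defined by $\|h\|_{\BV}:=\sup|h|+\operatorname{Var}(h)<\infty$, where $\operatorname{Var}$ is the total variation. The Sobolev space $\cH^s$ consists of the functions $h(\theta)=\sum_{m\ge0}c_m\cos\pi m\theta$ with $\|h\|_{\cH^s}^2:=\sum(1+m)^{2s}c_m^2<\infty$. For $s>1/2$, these series converge uniformly.

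\subsection{A CLT for Frobenius angles}

\begin{thm}\label{thm:clt}
Let $h\in\BV+\cH^s$ for some $s>1/2$, and assume that $V_h:=\ST(h^2)-\ST(h)^2>0$. Define
\[
\mathcal S_x(E):=\frac1{\sqrt{\pi(x)V_h}}\Big(\sum_{p\le x}h(\theta_E(p))-\pi(x)\ST(h)\Big).
\]
If \eqref{growth} holds, then for every positive integer $r$,
\begin{equation}\label{moments}
\lim_{x\to\infty}\langle\mathcal S_x^r\rangle=\gamma_r:=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty t^re^{-t^2/2}\,dt.
\end{equation}
In particular, for every interval $I$ with $0<\ST(I)<1$,
\[
\frac{\#\{p\le x:\theta_E(p)\in I\}-\pi(x)\ST(I)}{\sqrt{\pi(x)\ST(I)(1-\ST(I))}}
\]
converges in distribution to the standard Gaussian. For a single $r$, \eqref{moments} holds as soon as $\min(A,B)/x^r\to\infty$ if $r$ is even, and $\min(A,B)\ge x^{r+1/2}$ if $r$ is odd.
\end{thm}

\begin{unmremark}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Let $h$ be even and $1$-periodic with $\widehat h(m)\ll|m|^{-\kappa}$, and let $\alpha$ be a positive integer. Then $h(\alpha\theta)$ lies in $\cH^s$ for all $s<\kappa-1/2$. For $\alpha\ge2$, its mean and variance under $\ST$ are those of $h$ under Lebesgue measure. Thus Theorem \ref{thm:clt} contains \cite[Theorem 1]{PST}, and lowers the condition $\kappa>2$ there to $\kappa>1$.
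\item The statement for intervals is the conclusion of the conditional central limit theorem of \cite{BP}, where the primes run over $(x/2,x]$. We do not use the hypothesis of that theorem; see Remark \ref{rem:hyp}.
\item The theorem fails for some continuous $h\in\cH^{1/2}$. For intervals of mass less than $1/2$ containing the point $1/2$, condition \eqref{growth} is necessary for the convergence of all moments. Both facts are proved in Proposition \ref{prop:sharp}.
\end{enumerate}
\end{unmremark}

\subsection{The Sato--Tate discrepancy}
Our estimates are uniform in the interval, so all intervals can be treated together. Put $F(\theta):=\ST([0,\theta])$ and
\[
\cB_x(u):=\frac{\#\{p\le x:F(\theta_E(p))\le u\}-\pi(x)u}{\sqrt{\pi(x)}},\qquad \mathcal D_x(E):=\sup_{0\le u\le1}|\cB_x(u)|.
\]

\begin{thm}\label{thm:bridge}\leavevmode
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=*]
\item If $r\ge4$ is even and $\min(A,B)\ge x^r$, then $\langle\mathcal D_x^r\rangle\ll_r1$.
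\item If \eqref{growth} holds, then $\cB_x$ converges in distribution, in the Skorokhod space $D[0,1]$, to the Brownian bridge. In particular, for $z>0$, the proportion of $E\in\cF_{A,B}$ with $\mathcal D_x(E)\le z$ tends to $\sum_{j\in\Z}(-1)^je^{-2j^2z^2}$, and all moments of $\mathcal D_x$ converge to those of this distribution.
\end{enumerate}
\end{thm}

The conjecture of \cite{AT} asserts that $\mathcal D_x(E)\ll_{E,\eps}x^\eps$. Part (a) gives an averaged form of it, without the $\eps$, in boxes of polynomial size.

\subsection{Birch's law on average over primes}
For real $t,z$ with $t^2<4z$, define $\theta(t,z)\in(0,1)$ by $t=2\sqrt z\cos\pi\theta(t,z)$. Let $H$ be the Hurwitz class number, and consider the probability measure
\[
\nu_p(h):=\frac1{2p}\sum_{t^2<4p}H(4p-t^2)\,h(\theta(t,p)).
\]
By Deuring's theorem, for $p\ge5$ this is the law of the angle of a random nonsingular equation $E(a,b)$ over $\mathbb F_p$. Birch \cite{Birch} proved that $\nu_p\to\ST$ weakly. The difficulty in Theorems \ref{thm:clt} and \ref{thm:bridge} is to show that the accumulated bias
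\[
\Delta_x(h):=\sum_{p\le x}\big(\nu_p(h)-\ST(h)\big)
\]
is $o(\sqrt{\pi(x)})$.

\begin{thm}\label{thm:bias}Let $x\ge2$.
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=*]
\item For $h\in\BV$, we have $\Delta_x(h)\ll\|h\|_{\BV}\sqrt x/\log x$, with an absolute implied constant.
\item Suppose that $h\in\cH^s$ with $s>1/2$, or that $h$ is the indicator function of an interval with neither endpoint equal to $1/2$. Then $\Delta_x(h)\ll_{h,C}\sqrt x(\log x)^{-C}$ for every $C>0$.
\end{enumerate}
\end{thm}

\begin{unmremark}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Part (a) is best possible. The average count of supersingular primes (\cite{FM}, and \cite[Theorem 1.2]{DKS} with $t=0$) is
\begin{equation}\label{ss}
\sum_{p\le x}\nu_p(\{1/2\})\sim\frac\pi3\frac{\sqrt x}{\log x}.
\end{equation}
As $\nu_p$ is symmetric about $1/2$, this gives $\Delta_x(\mathbf 1_{[0,1/2]})\sim\frac\pi6\sqrt x/\log x$.
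\item At a single prime, the known error for an interval is $O(p^{-1/4})$ \cite{BS}, \cite{MP}. For the sum over primes, the first moment estimates of \cite{BP} are $O(x^{3/4}(\log x)^{-C})$ unconditionally, and $O(\sqrt{x\log x})$ under the Riemann hypothesis for cusp forms of level one. Even the conditional bound is too large for a central limit theorem.
\end{enumerate}
\end{unmremark}

To prove Theorem \ref{thm:bias}(a), we split $h$ at a frequency slightly below $\sqrt x$. The low frequencies lead to sums of Hecke eigenvalues over primes, for which we prove an estimate of Bombieri--Vinogradov type in the weight aspect. The remaining part of $h$ has $L^1$-norm $x^{-1/2}(\log x)^{O(1)}$, so in effect it involves only $(\log x)^{O(1)}$ traces $t$ at each prime. It is then enough to save powers of $\log x$, which we do by averaging class numbers in the manner of \cite{FM}, \cite{DP} and \cite{DKS}. Functions in $\cH^s$ need a further bilinear estimate at frequencies above $\sqrt x$.

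\subsection{Organization of the article}
Section \ref{sec:prob} deduces Theorems \ref{thm:clt} and \ref{thm:bridge} from Theorem \ref{thm:bias}. Section \ref{sec:low} treats the low frequencies. Section \ref{sec:high} treats the high frequencies and completes the proof of Theorem \ref{thm:bias}. Section \ref{sec:limits} discusses optimality and what remains open. Throughout, $e(u)=e^{2\pi iu}$, $\cL=\log x$, $\mu$ is the M\"obius function, and a starred sum runs over reduced residue classes.

\section{From local laws to Gaussian laws}\label{sec:prob}

In this section, we assume Theorem \ref{thm:bias}. We compare the box with a model in which the angles are independent, and compute the moments in the model.

\begin{setup}
The angle $\theta_p:=\theta_{E(a,b)}(p)$ is defined for every $(a,b)\in\Z^2$, singular or not, and depends only on $(a,b)$ modulo $p$. Let $\E$ denote the mean value of a periodic function on $\Z^2$. Under $\E$, the $\theta_p$ are independent by the Chinese remainder theorem. Since $O(p)$ pairs modulo $p$ are singular,
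\begin{equation}\label{mean}
\E\,h(\theta_p)=\nu_p(h)+O(\sup|h|/p).
\end{equation}
We write $n=\pi(x)$ and $A_0=\min(A,B)$ in this section.
\end{setup}

The next lemma follows Selberg's proof of the large sieve inequality.

\begin{lemma}\label{lem:transfer}
Let $1\le Q\le A_0$. Suppose that $\Phi:\Z^2\to[0,\infty)$ is a finite sum of functions, each periodic modulo some $q\le Q$. Then
\[
\langle\Phi\rangle=\big(1+O(Q/A_0)\big)\E\Phi+O(\sup\Phi/A_0).
\]
\end{lemma}

\begin{proof}
Selberg's functions \cite{Mon} satisfy $S_A^-\le\mathbf 1_{[-A,A]}\le S_A^+$ and $\int S_A^\pm=2A\pm Q$, and their Fourier transforms vanish outside $(-1/Q,1/Q)$. The indicator function of the box lies between
\[
S_A^-(a)S_B^+(b)+S_A^+(a)S_B^-(b)-S_A^+(a)S_B^+(b)\quad\text{and}\quad S_A^+(a)S_B^+(b).
\]
When $\Phi$ is summed against either function, Poisson summation leaves only the zero frequency. Both sums therefore equal $4AB(1+O(Q/A_0))\E\Phi$. Finally, the box contains $O(A)$ singular pairs, and $|\cF_{A,B}|=4AB(1+O(1/A_0))$.
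\end{proof}

\subsection{Proof of Theorem \ref{thm:clt}}
Put $Y=n^{-1/2}\sum_{p\le x}(h(\theta_p)-\ST(h))$, and consider its cumulants under $\E$. The first is $O(\cL^{-1/2})$, by Theorem \ref{thm:bias} and \eqref{mean}. The second tends to $V_h$ by Birch's theorem, since $h$ is bounded and has at most countably many discontinuities. By independence, the $j$-th is $O(n^{1-j/2})$ for $j\ge3$. Hence $\E Y^r\to\gamma_rV_h^{r/2}$ for every $r$.

Fix $c$ with $|Y|\le c\sqrt n$, and take $Q=x^r$ in Lemma \ref{lem:transfer}. For even $r$, we apply the lemma to $Y^r$, and get $\langle Y^r\rangle-\E Y^r\ll x^r/A_0$. For odd $r$, we apply it to $Y^{r-1}(c\sqrt n+Y)$ and to $c\sqrt n\,Y^{r-1}$, and get $\langle Y^r\rangle-\E Y^r\ll\sqrt n\,x^r/A_0$. In both cases,
\begin{equation}\label{unnorm}
\langle Y^r\rangle\to\gamma_rV_h^{r/2}.
\end{equation}
This proves the theorem. Note that \eqref{unnorm} also holds when $V_h=0$.\qed

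\subsection{Proof of Theorem \ref{thm:bridge}}
By Theorem \ref{thm:bias}(a) and \eqref{mean}, $\E\cB_x(u)\ll\cL^{-1/2}$ uniformly in $u$. Let $J=\lceil\sqrt x\rceil$, and let $\cB^*$ be the piecewise linear function that agrees with $\cB_x-\E\cB_x$ at the points $j/J$. For two such points $u<v$, the same estimates give
\[
\E\,\#\{p\le x:u<F(\theta_p)\le v\}=n(v-u)+O(\sqrt x/\cL)\ll n(v-u).
\]
Let $r\ge4$ be even, with $A_0\ge x^r$. Since $n(v-u)\gg1$, Rosenthal's inequality gives $\E(\cB^*(v)-\cB^*(u))^r\ll_r(v-u)^{r/2}$. By Lemma \ref{lem:transfer},
\begin{equation}\label{incr}
\big\langle(\cB^*(v)-\cB^*(u))^r\big\rangle\ll_r(v-u)^{r/2}.
\end{equation}
By piecewise linearity, \eqref{incr} extends to all $0\le u<v\le1$. Also $\cB^*(0)=0$. Kolmogorov's criterion \cite[Theorems I.2.1 and XIII.1.8]{RY} now shows that $\langle\sup|\cB^*|^r\rangle\ll_r1$, and that the laws of $\cB^*$ are tight in $C[0,1]$.

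The function $\cB_x(u)+\sqrt n\,u$ is nondecreasing, and $\sqrt n/J\ll\cL^{-1/2}$. Therefore
\[
\sup|\cB_x-\cB^*|\le\max_{0\le j<J}\big|\cB^*((j+1)/J)-\cB^*(j/J)\big|+O(\cL^{-1/2}).
\]
By \eqref{incr}, the $r$-th moment of the maximum is $O(J^{1-r/2})=o(1)$. This proves (a).

Under \eqref{growth}, we apply \eqref{unnorm} to step functions. It shows that the finite-dimensional distributions of $\cB_x$ converge to centered Gaussians with covariance $\min(u,v)-uv$. With tightness, this gives convergence to the Brownian bridge, the supremum of whose absolute value has the stated law. The moments of $\mathcal D_x$ converge by (a) and uniform integrability.\qed

\section{Low frequencies and Hecke eigenforms}\label{sec:low}

In this section, we express the low frequencies through Hecke eigenvalues (Lemma \ref{lem:trace}), prove a large sieve inequality (Proposition \ref{prop:ls}), and deduce a mean value theorem over primes (Proposition \ref{prop:bv}).

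\begin{setup}\label{setup:R}
Let $x$ be large and $x\le y\le2x$. All estimates below are uniform in $y$. Let $\cF_{1,k}$ be the set of normalized cuspidal Hecke eigenforms of level one and weight $k$; it has $O(k)$ elements, and is empty for odd $k$. The eigenvalues $\lambda_f(n)$ are scaled so that Deligne's bound reads $|\lambda_f(n)|\le d(n)$. Put
\[
R(h):=\sum_{x<p\le y}\sqrt p\log p\,\big(\nu_p(h)-\ST(h)\big),\qquad P_f:=\sum_{x<p\le y}\lambda_f(p)\log p,\qquad T_k:=\sum_{f\in\cF_{1,k}}P_f.
\]
\end{setup}

The functions $L(s,f)$ have no exceptional zeros \cite{HR}. Hence the prime number theorem \cite[Theorem 5.13]{IK} gives, for any fixed $C,C_1>0$,
\begin{equation}\label{pnt}
P_f\ll x\cL^{-C}\qquad(f\in\cF_{1,k},\ k\le\cL^{C_1}).
\end{equation}

\begin{lemma}\label{lem:trace}
For $m\ge1$, we have $R(\cos\pi m\theta)=\frac12(T_m-T_{m+2})+O(2^{-m})$.
\end{lemma}

\begin{proof}
For odd $m$, the left side vanishes by symmetry. Let $U_m(\theta)=\sin((m+1)\pi\theta)/\sin\pi\theta$. For even $m\ge2$, we have $\ST(U_m)=0$, and the Eichler--Selberg trace formula states that
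\begin{equation}\label{es}
\sqrt p\,\nu_p(U_m)=-\sum_{f\in\cF_{1,m+2}}\lambda_f(p)-p^{-(m+1)/2}
\end{equation}
(see \cite{Birch}). Now use $2\cos\pi m\theta=U_m-U_{m-2}$ and $R(U_0)=0$.
\end{proof}

\subsection{A large sieve inequality}
Deshouillers and Iwaniec \cite[Theorem 2]{DI} proved an inequality of the following kind with $N^{1+\eps}$ in place of $N$. We can only afford to lose logarithms, so we give a proof. Bounding Fourier coefficients by counting how often a region overlaps its translates is a classical device \cite[Chapter 5]{Iwa}. The use of vectors other than the holomorphic one is in the spirit of \cite{BR}.

\begin{prop}\label{prop:ls}
For $K\ge2$, $N\ge1$ and complex numbers $a_n$,
\[
\sum_{k\le K}\sum_{f\in\cF_{1,k}}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll(\log K)^3(K^2+N)\sum_{n\le N}|a_n|^2.
\]
\end{prop}

\begin{proof}
Let $G=\mathrm{PSL}_2(\R)$ and $\Gamma=\mathrm{PSL}_2(\Z)$. We use the coordinates and Haar measure
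\[
g=\begin{pmatrix}1&\xi\\0&1\end{pmatrix}\begin{pmatrix}\eta^{1/2}&0\\0&\eta^{-1/2}\end{pmatrix}\begin{pmatrix}\cos\omega&\sin\omega\\-\sin\omega&\cos\omega\end{pmatrix},\quad|\omega|\le\frac\pi2,\qquad dg=\frac{d\xi\,d\eta\,d\omega}{\pi\eta^2}.
\]

\textbf{Step 1 (An orthogonal system).} For each $k$, the Laguerre functions
\[
W_{k,j}(v)=\Big(\frac{j!}{(j+k-1)!}\Big)^{1/2}v^{k/2}e^{-v/2}L_j^{(k-1)}(v),\qquad j\ge0,
\]
form an orthonormal basis of $L^2((0,\infty),dv/v)$. They satisfy Whittaker's equation
\[
\mathcal W_kW_{k,j}=\Big(\frac k2+j\Big)W_{k,j},\qquad\mathcal W_k:=-v\frac{d^2}{dv^2}+\frac v4+\frac{k(k-2)}{4v}.
\]
Applying the Maass raising operator $j$ times to $f\in\cF_{1,k}$ gives, up to a scalar, the function
\[
\Psi_{f,j}(g)=e^{i(k+2j)\omega}\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}W_{k,j}(4\pi n\eta)e(n\xi)
\]
on $\Gamma\backslash G$. These functions are pairwise orthogonal: distinct $f$ generate orthogonal representations, and distinct $j$ give distinct weights. Unfolding $|\Psi_{f,j}|^2$ against the Eisenstein series and taking the residue at $s=1$ gives
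\[
\|\Psi_{f,j}\|^2=\frac\pi3\operatorname*{Res}_{s=1}\sum_n\frac{\lambda_f(n)^2}{n^s}=\frac2\pi L(1,\operatorname{sym}^2f)\ll(\log k)^3.
\]
The last estimate is the standard consequence of Deligne's bound.

\textbf{Step 2 (A test vector).} Let $V(v)=V_0(v/K)$, where $V_0$ is a fixed real smooth function supported in $[1,2]$ with $\int V_0^2\,dv/v=1$. Put $b_{k,j}=\int VW_{k,j}\,dv/v$, so that $\sum_jb_{k,j}^2=1$. For $k\le K$,
\[
\sum_j\Big(\frac k2+j\Big)b_{k,j}^2=\int_0^\infty\Big(V'^2+\frac{V^2}4+\frac{k(k-2)}{4v^2}V^2\Big)dv\le C_0K,
\]
with an absolute constant $C_0\ge1$. Put $\delta=1/(4C_0K)$. It follows that
\begin{equation}\label{half}
\sum_{j:\,k+2j\le1/\delta}b_{k,j}^2\ge\frac12.
\end{equation}

\textbf{Step 3 (Bessel's inequality).} Define
\[
\Phi(g)=\mathbf 1_{|\omega|\le\delta}\ \eta\sum_{n\le N}a_n\sqrt n\,V(4\pi n\eta)e(n\xi),\qquad\Pi(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Phi(\gamma g).
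\]
Unfolding gives
\[
\int_{\Gamma\backslash G}\Pi\,\overline{\Psi_{f,j}}\,dg=\frac{2\sin((k+2j)\delta)}{\pi(k+2j)}\,b_{k,j}\sum_{n\le N}a_n\lambda_f(n).
\]
The first factor is $\gg1/K$ when $k+2j\le1/\delta$. By \eqref{half} and Bessel's inequality, the left side of the proposition is $\ll K^2(\log K)^3\|\Pi\|^2$.

If $\Phi(\gamma g)\ne0$, then up to sign the bottom row of $\gamma g$ lies in a fixed sector of radius $(4\pi N/K)^{1/2}$ and angle $2\delta$. These rows are primitive vectors of the unimodular lattice $\Z^2g$, and distinct cosets give nonproportional rows. Order them by argument. Consecutive rows span nonoverlapping triangles inside the sector, each of area at least $1/2$. So there are $O(1+N/K^2)$ such cosets. By the Cauchy--Schwarz inequality and unfolding,
\[
\|\Pi\|^2\ll\Big(1+\frac N{K^2}\Big)\int_{\Gamma_\infty\backslash G}|\Phi|^2\,dg\ll\Big(1+\frac N{K^2}\Big)\,\delta\int_0^\infty V^2\,dv\sum_n|a_n|^2.
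\]
As $\delta\int V^2\,dv\ll1$, the proposition follows.
\end{proof}

\subsection{A mean value theorem over primes}

\begin{prop}\label{prop:bv}
For every $C>0$, there is $C_1>0$ such that, for $2\le K\le\sqrt x\,\cL^{-C_1}$,
\[
\sum_{k\le K}\sum_{f\in\cF_{1,k}}|P_f|\ll_CKx\cL^{-C}.
\]
\end{prop}

\begin{proof}
We adapt Vaughan's proof of the Bombieri--Vinogradov theorem. By \eqref{pnt}, we may assume that $K>\cL^{C_1}$. Put $Z=\cL^{2C+5}$ and $U=Z^2\cL^{2C+12}$. Choose a smooth function $w$, equal to $1$ on $[1,y/x]$ and supported in $[1-1/Z,y/x+1/Z]$, with $w^{(j)}\ll_jZ^j$. Then
\[
P_f=\sum_n\Lambda(n)\lambda_f(n)w(n/x)+\sum_{n\le3x}a_n\lambda_f(n),
\]
where the $a_n$ do not depend on $f$ and $\sum|a_n|^2\ll\cL^2x/Z$. There are $O(K^2)$ forms. By the Cauchy--Schwarz inequality and Proposition \ref{prop:ls}, the second sum contributes $\ll Kx\cL^{5/2}Z^{-1/2}=Kx\cL^{-C}$.

In the first sum, we use Vaughan's identity, valid on integers greater than $U$,
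\[
\Lambda=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\Lambda_{>U}*1,
\]
together with the Hecke relation
\begin{equation}\label{hecke}
\lambda_f(mn)=\sum_{d\mid(m,n)}\mu(d)\lambda_f(m/d)\lambda_f(n/d).
\end{equation}

The third convolution gives $O(\cL)$ sums $\sum\alpha_m\alpha'_n\lambda_f(mn)w(mn/x)$ over $m\asymp M$ and $n\asymp N$. Here $MN\asymp x$, $M,N\gg U$, $\alpha_m\ll1$ and $\alpha'_n\ll\cL$. We separate $m$ and $n$ in $w$ by Mellin inversion on the imaginary axis, at the cost of a factor $O(Z)$, and insert \eqref{hecke}. For each $d$, the Cauchy--Schwarz inequality and Proposition \ref{prop:ls} bound the sum of absolute values over $k$ and $f$ by
\[
\ll\cL^4d^{-1}\sqrt{x(K^2+M)(K^2+N)}.
\]
The total is $\ll KxZ\cL^6(Kx^{-1/2}+U^{-1/2}+K^{-1})$. This is acceptable if $C_1$ is large.

After \eqref{hecke}, the first two convolutions give $U^{O(1)}$ sums
\[
\sum_n\lambda_f(n)\,w(mdn/x)(\log dn)^j,\qquad d\mid m,\quad m\le U^2,\quad j\in\{0,1\},
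\]
with coefficients bounded by $U^{O(1)}$. The function $L(s,f)$ is entire, and its functional equation gives $L(-\frac12+i\tau,f)\ll(k+|\tau|)^2$. By Mellin inversion on $\operatorname{Re}s=-\frac12$, each sum is $\ll K^2Z^4\cL(md/x)^{1/2}$. The total over all forms is $\ll Kx(K/\sqrt x)^3(UZ\cL)^{O(1)}$. This is also acceptable if $C_1$ is large.
\end{proof}

\section{High frequencies and class numbers}\label{sec:high}

We keep the notation of Setup \ref{setup:R}. After approximating class numbers by periodic functions (Lemma \ref{lem:class}), we estimate the high frequencies of a function in $\BV$ (Proposition \ref{prop:highBV}) and in $\cH^s$ (Proposition \ref{prop:highS}). The proof of Theorem \ref{thm:bias} follows in Section \ref{sec:proofbias}.

\subsection{Some tools}
In this section, $D$ and $D'$ denote negative integers congruent to $0$ or $1$ modulo $4$, and $\chi_D$ is the Kronecker symbol. The class number formula gives
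\[
\tH(D):=\frac{\pi H(|D|)}{\sqrt{|D|}}=\sum_{D'j^2=D}\frac{L(1,\chi_{D'})}j\ll(\log|D|)^2.
\]
For a function $g$ on $[0,1]$, put $g^\flat(t,z)=g(\theta(t,z))\sin\pi\theta(t,z)$ if $t^2<4z$, and $g^\flat(t,z)=0$ otherwise. Then
\begin{equation}\label{flat}
\pi\sqrt p\,\nu_p(g)=\sum_t\tH(t^2-4p)\,g^\flat(t,p),\qquad\pi\sqrt z\,\ST(g)=\int_\R g^\flat(t,z)\,dt.
\end{equation}
For $Q\ge1$, define
\[
\tH_Q(D):=\sum_{D'j^2=D}\ \sum_{n\le Q/j^2}\frac{\chi_{D'}(n)}{jn},\qquad\sigma_q(t,n):=\frac1q\ \sideset{}{^*}\sum_{b\bmod q}\ \sum_{a\bmod q}e\Big(\frac{b(a^2-ta+n)}q\Big).
\]

\begin{lemma}\label{lem:class}\leavevmode
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=*]
\item $\sum_{|D|\le8x}|\tH(D)-\tH_Q(D)|^2\ll x\cL^{10}/Q$.
\item For integers $t,n$ with $t^2<4n$, we have $\tH_Q(t^2-4n)=\sum_{q\le Q}\kappa_q\sigma_q(t,n)/q$, where $\kappa_q=\sum_{j^2\le Q/q}j^{-2}$.
\item The mean of $\sigma_q(t,n)$ over reduced classes $n$ modulo $q$ is $\mathbf 1_{(q,t)=1}\,\mu(q)/\phi(q)$.
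\end{enumerate}
\end{lemma}

\begin{proof}
Jutila \cite{Jut} (see also \cite{Arm}) proved that, for $X\ge3$ and $N\ge1$,
\[
\sum_{|D|\le X}\Big|\sum_{n\le N}\chi_D(n)\Big|^2\ll XN(\log X)^8.
\]
By partial summation and Minkowski's inequality, the $\ell^2$-norm of $\sum_{n>N}\chi_D(n)/n$ over $|D|\le X$ is $\ll(X/N)^{1/2}(\log X)^4$, for every $N>0$. Take $X=8x/j^2$ and $N=Q/j^2$, multiply by $1/j$, and sum over $j\ll\sqrt x$. This gives (i).

Let $\rho_q$ be the number of roots of $a^2-ta+n$ modulo $q$. Orthogonality of additive characters gives $\rho_q=\sum_{d\mid q}\sigma_d(t,n)$. For $D=t^2-4n$, the two expressions for Zagier's $L$-series (\cite[Proposition 3]{Zag}, \cite[Lemma 2.1]{SY}) therefore yield
\[
\sum_{D'j^2=D}j^{1-2s}L(s,\chi_{D'})=\frac{\zeta(2s)}{\zeta(s)}\sum_q\frac{\rho_q}{q^s}=\zeta(2s)\sum_q\frac{\sigma_q(t,n)}{q^s}.
\]
Comparing coefficients proves (ii). The mean of $\rho_q$ over reduced classes $n$ is
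\[
\frac{\#\{a\bmod q:(a(t-a),q)=1\}}{\phi(q)}=\prod_{\ell\mid q,\ \ell\nmid t}\Big(1-\frac1{\ell-1}\Big),
\]
where $\ell$ runs over primes. Part (iii) follows by M\"obius inversion.
\end{proof}

Since $\kappa_q=\zeta(2)+O(\sqrt{q/Q})$, we have, uniformly in $t$,
\begin{equation}\label{sing}
\sum_{\substack{q\le Q\\(q,t)=1}}\frac{\kappa_q\mu(q)}{q\phi(q)}=\mathfrak S(t)+O(Q^{-1/2}),\qquad\mathfrak S(t):=\zeta(2)\prod_{\ell\nmid t}\Big(1-\frac1{\ell(\ell-1)}\Big).
\end{equation}
Up to a factor $2/\pi$, this is the average Lang--Trotter constant of \cite{DP}. Define
\[
\beta(d):=\mathfrak S(1)\mu(d)^2\prod_{\ell\mid d}(\ell^2-\ell-1)^{-1}.
\]
A comparison of Euler factors shows that
\begin{equation}\label{beta}
\mathfrak S(t)=\sum_{d\mid t}\beta(d),\qquad\sum_d\frac{\beta(d)}d=1,\qquad\sum_d\beta(d)\sqrt d<\infty.
\end{equation}

We need two further facts. First, a compactly supported function $\Phi$ on $\R$ satisfies
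\begin{equation}\label{koksma}
\Big|\sum_{t\in\Z}\Phi(t)-\int_\R\Phi(t)\,dt\Big|\le\operatorname{Var}(\Phi).
\end{equation}
Second, by a special case of a theorem of Koukoulopoulos \cite[Theorem 1.2]{Kou}, for $w=x^{1/3}$ and any fixed $C$,
\begin{equation}\label{short}
\int_x^{2x}\sum_{q\le\cL^C}\mathcal R_q(z)\,dz\ll\frac{wx}{\cL^{C}},\qquad\mathcal R_q(z):=\max_{(c,q)=1}\Big|\sum_{\substack{z<p\le z+w\\p\equiv c\bmod q}}\log p-\frac w{\phi(q)}\Big|.
\end{equation}

\subsection{Functions of bounded variation}

\begin{prop}\label{prop:highBV}
Fix $C,C_1>0$. If $\|g\|_{\BV}\ll1$ and $\int_0^1|g|\ll\cL^{C_1}x^{-1/2}$, then
\[
R(g)=\frac1\pi\sum_d\beta(d)\int_x^y\mathcal E_d(z)\,dz+O(x\cL^{-C}),\qquad\mathcal E_d(z):=\sum_{t\in d\Z}g^\flat(t,z)-\frac1d\int_\R g^\flat(t,z)\,dt.
\]
In particular, $R(g)\ll x$.
\end{prop}

\begin{proof}
We first show that, for $x\le z\le2x$ and for every $D$,
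\begin{equation}\label{thin}
\sum_t|g^\flat(t,z)|\ll\cL^{C_1},\qquad\sum_{t:\ t^2-D\le8x}\Big|g^\flat\Big(t,\frac{t^2-D}4\Big)\Big|\ll\cL^{C_1}.
\end{equation}
In both sums, $\theta$ is a monotone function of $t$, so the summand has variation $O(1)$. In the first, $|dt|=2\pi\sqrt z\sin\pi\theta\,|d\theta|$. In the second, $t=\sqrt{|D|}\cot\pi\theta$, so that $\sin\pi\theta\,|dt|=\pi\sqrt{t^2-D}\,|d\theta|$. Both corresponding integrals are thus $\ll\sqrt x\int|g|$, and \eqref{koksma} gives \eqref{thin}.

Take $Q=\cL^{2C+2C_1+12}$. By Lemma \ref{lem:class}(i) and the second bound in \eqref{thin}, replacing $\tH$ by $\tH_Q$ in
\[
\Sigma:=\sum_{x<p\le y}\log p\sum_t\tH(t^2-4p)\,g^\flat(t,p)
\]
costs $O(x\cL^{C_1+6}Q^{-1/2})=O(x\cL^{-C})$.

The function $\Phi_t(z)=g^\flat(t,z)\mathbf 1_{(x,y]}(z)$ has variation $O(1)$ on $\R$. Hence, for $(c,q)=1$,
\begin{align*}
\sum_{p\equiv c\bmod q}\Phi_t(p)\log p&=\frac1w\int\Phi_t(z)\sum_{\substack{z<p\le z+w\\p\equiv c\bmod q}}\log p\ dz+O(w\cL)\\
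&=\frac1{\phi(q)}\int\Phi_t(z)\,dz+O\Big(\frac1w\int|\Phi_t(z)|\mathcal R_q(z)\,dz+w\cL\Big).
\end{align*}
Multiply by $\kappa_q\sigma_q(t,c)/q$, which is $O(1)$, and sum over $c$, over $q\le Q$ and over $|t|\le3\sqrt x$. By the first bound in \eqref{thin}, the errors add up to
\[
\ll\frac{Q\cL^{C_1}}w\int_x^{2x}\sum_{q\le Q}\mathcal R_q(z)\,dz+Q^2x^{5/6}\cL.
\]
This is $O(x\cL^{-C})$, by \eqref{short} with a larger exponent. Lemma \ref{lem:class}(ii), (iii), together with \eqref{sing} and \eqref{thin}, now gives
\[
\Sigma=\int_x^y\sum_t\mathfrak S(t)g^\flat(t,z)\,dz+O(x\cL^{-C}).
\]
Since $\ST(g)\ll\cL^{C_1}x^{-1/2}$, the prime number theorem and \eqref{flat} give
\[
\pi\,\ST(g)\sum_{x<p\le y}\sqrt p\log p=\int_x^y\int_\R g^\flat(t,z)\,dt\,dz+O(x\cL^{-C}).
\]
The difference of the left sides is $\pi R(g)$, and the formula follows from \eqref{beta}. Finally, $\mathcal E_d(z)\ll1$ by \eqref{koksma}.
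\end{proof}

\subsection{A bilinear estimate}
The next proposition is needed only for the spaces $\cH^s$.

\begin{prop}\label{prop:highS}
Let $M\ge\sqrt x$, and let $g(\theta)=\sum_{M<m\le2M}c_m\cos\pi m\theta$, where the $c_m$ are real and $\sum c_m^2\le1/M$. Then $R(g)\ll_\eps x^{1+\eps}$, uniformly in $M$.
\end{prop}

\begin{proof}
Put $G(\theta)=\sum c_m\sin(\pi m\theta)/(\pi m)$. We have $\ST(g)=0$ and
\begin{equation}\label{norms}
\sup|g|\ll1,\qquad\int_0^1g'^2\ll M,\qquad\int_0^1G^2\ll M^{-3}.
\end{equation}
By \eqref{flat}, $\pi R(g)=\sum_{x<p\le y}\log p\sum_t\tH(t^2-4p)g^\flat(t,p)$. The term $t=0$ contributes $O(x\cL^2)$. Replacing $t$ by $-t$ only changes the signs of some $c_m$, so it suffices to treat $1\le t\le3\sqrt x$.

\textbf{Step 1 (Truncation).} Let $Q=1+x/M\le2\sqrt x$. For fixed $t$, the points $\theta(t,p)$ are spaced $\gg tx^{-3/2}$ apart. The large sieve inequality \cite{Mon} gives $\sum_p|g^\flat(t,p)|^2\ll1+x^{3/2}/(tM)$. By Lemma \ref{lem:class}(i), replacing $\tH$ by $\tH_Q$ costs
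\[
\ll\cL^6\Big(\frac xQ\Big)^{1/2}\sum_{t\le3\sqrt x}\Big(1+\frac{x^{3/2}}{tM}\Big)^{1/2}\ll x\cL^6.
\]
Now insert Lemma \ref{lem:class}(ii), and fix the parity $\iota\in\{0,1\}$ of $t$. Shifting $a$ by $(t-\iota)/2$ turns $a^2-ta$ into $a^2-\iota a-\lfloor t^2/4\rfloor$. The resulting Gauss sum over $a$ is independent of $t$, and has absolute value at most $\sqrt{2q}$. We split $q$ and $t$ into ranges $Q_0\le q<2Q_0$ and $T\le t<2T$, where $1\le Q_0,T\le3\sqrt x$. It remains to prove that
\[
\Sigma:=Q_0^{-3/2}\sum_q\ \sideset{}{^*}\sum_{b\bmod q}\Big|\sum_t\sum_p(\log p)\,e\Big(\frac{b(p-\lfloor t^2/4\rfloor)}q\Big)g^\flat(t,p)\Big|\ll x^{1+\eps}.
\]

\textbf{Step 2 (Separation of variables).} We use the variable $v=\log\cos\pi\theta<0$, and write $u=e^v$ and $\varsigma=\sin\pi\theta$. Thus $\varsigma^2\asymp\min(1,|v|)$ and $dv/d\theta=-\pi\varsigma/u$. If $t^2<4p$, then $t^2\le4p-1$, so $\log(t/2\sqrt p)\le-1/(16x)$. Choose a smooth bounded function $\eta(v)$ that equals $1$ at all these points and is supported where
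\[
|v-\log(T/\sqrt x)|\le3\quad\text{and}\quad v\le-1/(32x),
\]
with $\eta'\ll\varsigma^{-2}$. Put $\varphi(v)=\eta\varsigma g$, extended by zero to $\R$. Then $g^\flat(t,p)=\varphi(\log(t/2\sqrt p))$ for all $t,p$ in $\Sigma$.

Let $Z=MT/\sqrt x$. Then $Z\ge T$, and $uM\asymp Z$ on the support of $\eta$. Below, derivatives are in $v$ unless indicated. We have
\[
\varphi'=-\frac{u\eta}\pi\frac{dg}{d\theta}+(\eta\varsigma)'g,\qquad\varphi=-\pi\Big(\frac{\eta\varsigma^2}uG\Big)'+\pi\Big(\frac{\eta\varsigma^2}u\Big)'G.
\]
Here $(\eta\varsigma)'\ll1/\varsigma$, $(\eta\varsigma^2/u)'\ll1/u$ and $|dv|\ll|d\theta|/u$. By \eqref{norms}, the first identity gives $\int\varphi'^2\,dv\ll Z+\cL$. The second writes $\varphi=\varphi_1'+\varphi_2$ with $\int(\varphi_1^2+\varphi_2^2)\,dv\ll Z^{-3}$. Write $\varphi(v)=\int\widehat\varphi(\tau)e^{i\tau v}\,d\tau$, and let $I_Y=\{\tau:Y\le1+|\tau|<2Y\}$ for $Y=1,2,4,\dots$. By Plancherel's theorem,
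\begin{equation}\label{phihat}
\|\widehat\varphi\|_{L^2(I_Y)}\ll\cL\min\big(YZ^{-3/2},\,Z^{1/2}Y^{-1}\big).
\end{equation}
Moreover, $\Sigma\le Q_0^{-3/2}\int|\widehat\varphi(\tau)|\sum_{q,b}|\mathcal T_{b/q}(\tau)\mathcal P_{b/q}(\tau)|\,d\tau$, where
\[
\mathcal T_{b/q}(\tau)=\sum_te\Big(-\frac{b\lfloor t^2/4\rfloor}q\Big)t^{i\tau},\qquad\mathcal P_{b/q}(\tau)=\sum_p(\log p)\,e\Big(\frac{bp}q\Big)p^{-i\tau/2}.
\]

\textbf{Step 3 (Mean values).} Gallagher's inequality \cite[Theorem 1]{Gal} bounds $\int_{-Y}^Y|\sum a_nn^{-i\tau}|^2\,d\tau$ by a constant times $Y^2\int_0^\infty|\sum_{z<n\le ze^{1/Y}}a_n|^2\,dz/z$. Applying the large sieve for the fractions $b/q$ to these short sums, we get
\begin{equation}\label{Pmean}
\int_{I_Y}\sum_{q,b}|\mathcal P_{b/q}(\tau)|^2\,d\tau\ll(Q_0^2Y+x)\,x\cL.
\end{equation}
Let $W$ be the supremum of $|\sum_{t\equiv c\bmod 2q}t^{i\tau}|$ over all $q$, $c$ and $\tau\in I_Y$. The trivial bound and van der Corput's second derivative test give
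\[
W\ll\min\big(1+T/Q_0,\ Y^{1/2}+TY^{-1/2}\big).
\]
The class of $\lfloor t^2/4\rfloor$ modulo $q$ depends only on $t$ modulo $2q$. Summing over all $b$ modulo $q$, we obtain
\[
\sum_{b\bmod q}|\mathcal T_{b/q}(\tau)|^2\le qW^2\,\#\{c,c'\bmod2q:\ c^2\equiv c'^2\bmod 4q\}\ll q^{2+\eps}W^2.
\]
By the Cauchy--Schwarz inequality and \eqref{Pmean}, the range $I_Y$ contributes to $\Sigma$ an amount
\[
\ll x^{1/2+\eps}\,W(Q_0^2Y+x)^{1/2}\,\|\widehat\varphi\|_{L^2(I_Y)}.
\]
Using the first bound for $W$ with $Q_0^2Y$, and the second with $x$, gives
\[
W^2(Q_0^2Y+x)\ll(Q_0^2+T^2)Y+x(Y+T^2/Y)\ll x(Y+Z^2/Y).
\]
By \eqref{phihat}, the contribution is $\ll x^{1+2\eps}\min(Y/Z,Z/Y)^{1/2}$. Summing over $Y$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bias}}\label{sec:proofbias}
By partial summation and a dyadic decomposition, it suffices to prove $R(h)\ll x\|h\|_{\BV}$ for (a), and $R(h)\ll_{h,C}x\cL^{-C}$ for (b).

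\textbf{Bounded variation.} Assume that $\|h\|_{\BV}\ll1$, and extend $h$ to an even function of period $2$. Let $C_1$ correspond to $C+1$ in Proposition \ref{prop:bv}, and put $K=\lfloor\frac12\sqrt x\,\cL^{-C_1}\rfloor$. Let $J_K$ be the Jackson kernel: an even, nonnegative trigonometric polynomial of period $2$, degree at most $K$ and integral one over a period, with $J_K(\theta)\ll K(1+K|\theta|)^{-4}$ for $|\theta|\le1$. Put $h_K=h*J_K$ and $g=h-h_K$.

The cosine coefficients of $h_K$ are $O(1/m)$. By Lemma \ref{lem:trace}, and Proposition \ref{prop:bv} on dyadic ranges of $k$,
\[
R(h_K)\ll1+\sum_{k\le K+2}\frac{|T_k|}k\ll x\cL^{-C}.
\]
Also $\|g\|_{\BV}\ll1$. Since $\int_0^1|h(\theta+\delta)-h(\theta)|\,d\theta\ll|\delta|$, we have $\int|g|\ll1/K$. Proposition \ref{prop:highBV} gives $R(g)\ll x$, which proves (a).

\textbf{Intervals with no endpoint at $1/2$.} We bound the main term in Proposition \ref{prop:highBV}. Write $g^\flat(t,z)=\varphi(t/2\sqrt z)$ and $\psi(v)=v-\lfloor v\rfloor-\frac12$. By the decay of $J_K$, there is $\delta>0$, depending on the interval, such that $\varphi$ is continuous and has variation $O(K^{-3})$ on $[-\delta,\delta]$. Euler's summation formula gives
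\[
\mathcal E_d(z)=\int\psi(2u\sqrt z/d)\,d\varphi(u)
\]
for almost all $z$. Since $\psi$ has mean zero, for $|u|\ge\delta$ we have
\[
\int_x^y\psi(2u\sqrt z/d)\,dz\ll_\delta\min(x,d\sqrt x)\le\sqrt d\,x^{3/4}.
\]
By \eqref{beta}, the main term is $O(x^{3/4}+xK^{-3})$, as required.

\textbf{Sobolev spaces.} Let $h\in\cH^s$ and $\delta=s-1/2>0$. The terms $m=0,1$ do not contribute to $R(h)$. Split the rest of the cosine series into blocks $g_M$ with $M<m\le2M$, where $M=1,2,4,\dots$. Each block satisfies $M\sum c_m^2\ll_hM^{-2\delta}$.

For $M<\sqrt x$, Lemma \ref{lem:trace}, the bound $|T_k|^2\ll k\sum_{f\in\cF_{1,k}}|P_f|^2$ and Proposition \ref{prop:ls} give
\[
R(g_M)\ll\Big(\sum c_m^2\Big)^{1/2}\Big(1+\sum_{k\le2M+2}|T_k|^2\Big)^{1/2}\ll M^{-\delta}x\cL^2.
\]
For $M\ge\sqrt x$, Proposition \ref{prop:highS} gives $R(g_M)\ll M^{-\delta}x^{1+\delta/4}$. Hence the blocks with $M>\cL^{(C+2)/\delta}$ contribute $O(x\cL^{-C})$ in total. The same holds for the remaining blocks, by Lemma \ref{lem:trace} and \eqref{pnt}.\qed

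\section{Optimality and limits}\label{sec:limits}

We end by showing that the two hypotheses of Theorem \ref{thm:clt} are sharp, and by stating what our results leave open.

\begin{prop}\label{prop:sharp}\leavevmode
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=*]
\item Let $h\ge0$ be as in Theorem \ref{thm:clt}, with $h(1/2)>2\ST(h)$. Then, for even $r$ and large $x$,
\[
\langle\mathcal S_x^r\rangle\gg\frac{\pi(x)^{r/2}}{\min(A,B)}.
\]
Consequently, \eqref{moments} holds for all $r$ if and only if \eqref{growth} holds.
\item There is a nonconstant continuous $h\in\cH^{1/2}$ such that $\mathcal S_x$ has no limiting distribution for any choice of $A,B\ge x^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The curves $E(a,0)$ have $\theta_E(p)=1/2$ for all $p\equiv3\pmod4$. The curves $E(0,b)$ have $\theta_E(p)=1/2$ for all $p\equiv2\pmod3$. For all these curves, $\sum_{p\le x}h(\theta_E(p))\ge(\frac12+o(1))h(1/2)\pi(x)$, so $\mathcal S_x(E)\gg\sqrt{\pi(x)}$. They make up a proportion $\gg1/\min(A,B)$ of the family, which gives the lower bound. If \eqref{growth} fails, then $\min(A,B)\le x^C$ along a sequence, and the even moments of order $r>2C$ are unbounded. This proves (a).

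For (b), consider the Banach space $C[0,1]\cap\cH^{1/2}$. Fix a smooth function $\omega$ supported in $[-1,1]$, with $0\le\omega\le\omega(0)=1$. For $\theta_0\in(0,1)$ and large $J$, the function $J^{-1}\sum_{J<j\le2J}\omega(2^j(\theta-\theta_0))$ equals $1$ at $\theta_0$. Its cosine coefficients are $\ll J^{-1}\min(2^{-J},m^{-1},4^Jm^{-2})$, so its $\cH^{1/2}$-norm is $O(J^{-1/2})$.

Add these functions over the finitely many atoms $\theta_0$ of the measures $\nu_p$ with $p\le x$, and take $J$ large. We obtain a function of norm $O(1)$ at which $\Delta_x$ is at least $\pi(x)/2$. By the uniform boundedness principle, there is an $h$ in the space for which $\Delta_x(h)/\sqrt{\pi(x)}$ is unbounded. For this $h$, the mean $\E\mathcal S_x$ is unbounded by \eqref{mean}, while $\langle(\mathcal S_x-\E\mathcal S_x)^2\rangle\ll1$ by Lemma \ref{lem:transfer}. So the laws of $\mathcal S_x$ are not tight.
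\end{proof}

\begin{remark}\label{rem:hyp}
Hypothesis 1 of \cite{BP} asserts that, for every $c>0$ and $\log K\asymp\log x$,
\[
\sum_{k\le K}\frac1k\Big|\sum_{x/2<p\le x}\ \sum_{f\in\cF_{1,k}}\lambda_f(p)\Big|\ll K\sqrt x\,\cL^{-c}.
\]
The supersingular bias rules this out for $c>2$. From the Fej\'er kernel, one obtains a cosine polynomial $g\ge0$ of degree less than $K$, with coefficients $O(1/K)$ and $g(1/2)\ge1$. By \eqref{ss} and \eqref{es}, the hypothesis would give
\[
\frac x\cL\ll\sum_{x/2<p\le x}\sqrt p\,\nu_p(g)\ll\frac{x^{3/2}}{K\cL}+K\sqrt x\,\cL^{-c}.
\]
This is false for $K=\sqrt x\,\cL$. The same bias is the reason why the frequencies near $\sqrt x$ produce a main term in Proposition \ref{prop:highBV}.
\end{remark}

\begin{remark}
Condition \eqref{growth} is optimal for the convergence of all moments together. For a single even moment of order $r$, our results place the critical size of $\min(A,B)$ between $x^{r/2-o(1)}$ and $x^{r+o(1)}$, and we do not determine it. We also do not know whether convergence in distribution persists in boxes of polynomial size. Finally, our proof depends on the two descriptions of $\nu_p$, by class numbers and by cusp forms. It does not settle the question about intervals for Kloosterman angles discussed in \cite{PST}.
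\end{remark}

\end{document}
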